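# (Non)existence of Exact Pure Spinor – RNS Maps: Ten Quartets Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

D. Polyakov proposed that identifying $\theta^+/\lambda^+$ with the RNS homotopy operator $L\sim c\,\partial\xi\,\xi e^{-2\phi}$ maps the pure spinor formalism exactly into RNS theory, with no additional fields. We show that a faithful map preserving operator products exists if and only if at least ten topological quartets are added on the RNS side. With ten quartets we construct an isomorphism of operator algebras that takes $\theta^+/\lambda^+$ to $L$ and the unmodified current $\lambda^\alpha d_\alpha$ to the BRST current of the RNS and quartet fields. It is exact at the quantum level and polynomial in the added fields. The lower bound makes no assumption about BRST invariance, Lorentz covariance or pictures. The isomorphism gives pure spinors a small operator algebra that contains a $b$ ghost and has exactly the RNS cohomology. We also prove that no such map sends all covariant operators into the small RNS algebra, and that in the non-minimal formalism every closed operator algebra containing $\partial X$, $\theta$ and a $b$ ghost has trivial cohomology.

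## Introduction

The pure spinor formalism [1] quantizes the ten-dimensional superstring with manifest supersymmetry. Its left-moving matter fields are free:

$$\partial X^m(z)\,\partial X^n(0)\sim-\frac{\eta^{mn}}{z^2},\qquad p_\alpha(z)\,\theta^\beta(0)\sim\frac{\delta_\alpha^\beta}{z}.\tag{1}$$

The BRST charge is

$$Q_{ps}=\oint\lambda^\alpha d_\alpha,\qquad d_\alpha=p_\alpha-\tfrac12\big(\partial X^m+\tfrac14\theta\gamma^m\partial\theta\big)(\gamma_m\theta)_\alpha .\tag{2}$$

The only singularity of $d_\alpha(z)d_\beta(0)$ is a simple pole proportional to $\gamma^m_{\alpha\beta}$. The current $\lambda^\alpha d_\alpha$ therefore has a regular OPE with itself when

$$\lambda\gamma^m\lambda=0.\tag{3}$$

We solve (3) in $U(5)$ variables, with the conventions of [2]:

$$\lambda^+=e^{s},\qquad\lambda_{ab}=-\lambda_{ba},\qquad\lambda^a=-\tfrac18e^{-s}\epsilon^{abcde}\lambda_{bc}\lambda_{de}.\tag{4}$$

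Let $w^{ab}$ be conjugate to $\lambda_{ab}$, and let $t(z)s(0)\sim\log z$. The stress tensor is

$$T=-\tfrac12\partial X^m\partial X_m-p_\alpha\partial\theta^\alpha+\tfrac12w^{ab}\partial\lambda_{ab}+\partial t\,\partial s+\partial^2s .\tag{5}$$

The ghost current and ten of the Lorentz currents $N^{mn}$ are

$$J=\partial t+3\partial s+\tfrac12\lambda_{ab}w^{ab},\qquad N^{ab}=e^sw^{ab}.\tag{6}$$

We need two operator algebras. The *covariant* algebra $\mathcal P$ is generated by $\partial X,\theta,p,\lambda,N^{mn},J$. The *large* algebra $\widehat{\mathcal P}$ is generated by the free fields above, including all $e^{ks+lt}$ with integer $k,l$. The large algebra has no cohomology [3,4], because it contains

$$\zeta=\frac{\theta^+}{\lambda^+},\qquad Q_{ps}\zeta=1 .\tag{7}$$

The same happens in RNS theory. With the bosonization [5]

$$c=e^\sigma,\quad b=e^{-\sigma},\quad\xi=e^\chi,\quad\eta=e^{-\chi},\quad\gamma=\eta e^\phi,\quad\beta=\partial\xi\,e^{-\phi},\tag{8}$$

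a suitably normalized $L\propto c\,e^{2\chi-2\phi}$ obeys $Q_{rns}L=1$. The physical cohomology is recovered in the small algebra $\ker\eta_0$, where $\eta_0=\oint\eta$.

Polyakov [3] suggested identifying $\zeta$ with $L$ and using the resulting map to define a small algebra for pure spinors. Without adding any fields, he arrived at

$$\lambda^\alpha\ \overset{?}{=}\ b\,e^{\frac52\phi-2\chi}\Sigma^\alpha+(\text{terms of }\sigma\text{-charge }0\text{ and }1),\tag{9}$$

where $\Sigma^\alpha$ is the spin field. This operator does not have the OPE of a pure spinor. The part of $\lambda^\alpha(z)\lambda^\beta(0)$ with $\sigma$-charge $-2$ comes from the first term alone, so nothing can cancel it. Its vector component has leading exponent $1+4-\frac{25}4-\frac34=-2$:

$$\gamma^m_{\alpha\beta}\,\lambda^\alpha(z)\lambda^\beta(0)\Big|_{-2}\ \propto\ \frac1{z^2}\,\partial b\,b\,e^{5\phi-4\chi}\psi^m+\dots\tag{10}$$

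This pole appears in eq. (21) of [3], and the corrections introduced there do not remove it.

Other constructions do add fields. The closest to ours is that of Berkovits [2], based on the $U(5)$ variables of [6]. It adds ten quartets and relates $Q_{ps}$ to $Q_{rns}+\eta_0$. Its similarity transformation involves the inverse of a quadratic polynomial in the added bosons and, as noted in [2], does not preserve the Hilbert spaces. The maps of [7,8,9] also use non-minimal fields. The comparison of amplitudes in [10] adds 22 quartets and keeps extra ghosts on the pure spinor side. We know of no earlier lower bound on the number of fields required.

To state our results, write $A(z)B(0)=\sum_kz^{-k-1}A_{(k)}B$. An *operator algebra* is a vertex superalgebra. A *homomorphism* is a linear map that preserves the identity, the statistics and all the products $A_{(k)}B$. An *exact map* is an injective homomorphism. Operators have zero momentum unless plane waves are mentioned.

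A *quartet* consists of a fermionic pair $(\vartheta,\pi)$ and a bosonic pair $(u,v)$ of weights $(0,1)$, with $\pi(z)\vartheta(0)\sim v(z)u(0)\sim1/z$. Let $\mathcal R_n$ be the GSO-projected large RNS algebra, with both sectors and all pictures, tensored with $n$ quartets. Its BRST current is

$$j'=j_{rns}+\sum_{i=1}^nu_i\pi^i .\tag{11}$$

The quartets do not contribute to the cohomology. We give ghost number one to $c,\eta,u_i,\lambda^\alpha$ and $e^t$, and ghost number zero to $e^\phi$, $\vartheta_i$ and the matter fields.

**A. Existence.** *There is an isomorphism $\Phi:\widehat{\mathcal P}\to\mathcal R_{10}$ with*

$$\Phi(\lambda^\alpha d_\alpha)=j',\qquad\Phi(\theta^+/\lambda^+)=L,\qquad\Phi(T)=T .\tag{12}$$

*It extends to plane waves and preserves momentum, ghost number and $U(5)$.*

**B. Optimality.** *For $n<10$ there is no exact map from $\mathcal P$, and hence none from $\widehat{\mathcal P}$, into $\mathcal R_n$. For $n<3$ there is no homomorphism at all.*

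The next two sections prove A and B, using an inequality derived in the Appendix. In the Discussion we construct the small algebra and prove two obstructions to making it contain the covariant operators.

## RNS BRST Current from Pure Spinor BRST Current

We construct $\Phi$ in two steps. The first matches the free fields and sends $\zeta$ to $L$. The second matches the BRST currents.

Bosonize the $\psi^m$ as $e^{\pm H_a}$ and put $\omega=\frac12(H_1+\dots+H_5)$, so that $\Sigma^+=e^\omega$. Exponentials obey $e^\mu(z)e^\nu(0)\sim\pm z^{\mu\cdot\nu}e^{\mu+\nu}$. Here $\sigma,\chi,\phi,H_a$ are orthogonal, with $\sigma^2=\chi^2=H_a^2=1$ and $\phi^2=-1$. The conformal weights are

$$h\big(e^{x\sigma+y\chi+q\phi+\sum n_aH_a}\big)=\tfrac12\Big[x(x-3)+y(y-1)-q(q+2)+\sum n_a^2\Big].\tag{13}$$

The charges allowed by the GSO projection form the integral lattice $\Gamma$ generated by $\sigma$, $\chi$, $\frac12\phi+\omega$ and $\phi\pm H_a$. Assign the following vectors of $\Gamma$ to pure spinor operators:

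$$\begin{aligned}
\theta^+&:\quad\mu^+=\tfrac12\phi+\omega,\\
\theta^a&:\quad\mu^a=\sigma+\chi-\tfrac32\phi-\omega+H_a,\\
e^s&:\quad\mu_s=-\sigma-2\chi+\tfrac52\phi+\omega,\\
e^t&:\quad\mu_t=2\sigma+\chi-\tfrac52\phi-\omega .
\end{aligned}\tag{14}$$

The exponentials in the first three lines occur in [3]. The full list is the field redefinition of [2,6] with the roles of $\eta$ and $b\gamma^2$ exchanged.

Using $\omega^2=\frac54$ and $\omega\cdot H_a=\frac12$, one finds that the only non-zero products are

$$\mu^+\!\cdot\mu^+=1,\qquad\mu^a\!\cdot\mu^b=\delta^{ab},\qquad\mu_s\cdot\mu_t=1.\tag{15}$$

The eight vectors thus span a unimodular lattice of full rank. Since $\Gamma$ is integral, they are a basis of $\Gamma$. But (15) is also the Gram matrix of the bosonized pairs $(\theta^+,p_+)$, $(\theta^a,p_a)$ together with $s,t$, and isometric lattices have isomorphic operator algebras. We leave $X^m$ unchanged and identify $(\theta_{ab},p^{ab},\lambda_{ab},w^{ab})$ with ten quartets. This gives an isomorphism

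$$\Phi_0:\widehat{\mathcal P}\to\mathcal R_{10}.\tag{16}$$

The normalizations of the eight exponentials are still free. Since $\mu^+-\mu_s=\sigma+2\chi-2\phi$, we can normalize $e^s$ so that $\Phi_0(\zeta)=L$. The operator $\theta^ap_b$, with $a\ne b$, goes to a multiple of $e^{H_a-H_b}$, so the $\theta^a$ can be normalized to match the $SU(5)$ generators. The $U(1)$ charges in (14) are $\frac52,-\frac32,\frac52,-\frac52$, as on the pure spinor side, and the ghost numbers are $0,0,1,1$.

Both stress tensors are the canonical quadratic expression in the eight bosons plus a linear term. The linear term is fixed by the weights of a basis of exponentials. These weights are $0,0,0,-1$ according to both (5) and (13), so $\Phi_0(T)=T$.

The algebra $\mathcal R_{10}$ now contains two BRST currents, $j'$ and $j=\Phi_0(\lambda^\alpha d_\alpha)$. To compare them we use the form of the RNS current given by Acosta, Berkovits and Chandía [11]:

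$$\begin{aligned}j_{rns}={}&c\big[T_m-b\partial c-\partial^2\phi-\tfrac12(\partial\phi)^2+\tfrac12\partial^2\chi+\tfrac12(\partial\chi)^2\big]\\&+e^{\phi-\chi}G_m-be^{2\phi-2\chi}+\partial^2c+\partial(c\,\partial\chi).\end{aligned}\tag{17}$$

Here $T_m,G_m$ are the matter superconformal generators. This current is the generator $G^+$ of a twisted $N=2$ algebra, so it is primary of weight one. It is proved in [11] that

$$j_{rns}=e^{-R}\big(-be^{2\phi-2\chi}\big)e^{R},\qquad R=\oint\big[cG_me^{-\phi}e^{\chi}-\tfrac14\partial(e^{-2\phi})e^{2\chi}c\,\partial c\big].\tag{18}$$

The operators $-be^{2\phi-2\chi}$ and $L$ form a free fermionic pair. Both terms in the integrand of $R$ are regular with $L$, since $(\sigma+\chi-\phi)\cdot(\sigma+2\chi-2\phi)=1$. Hence $j_{rns}$ and $L$ form a free pair, and so do $j'$ and $L$.

On the pure spinor side, $\lambda^\alpha d_\alpha$ is regular with itself, and only its term $\lambda^+p_+$ contracts with $\zeta$. Altogether,

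$$LL\sim0,\qquad jj\sim0,\qquad j'j'\sim0,\qquad j(z)L(0)\sim\frac1z\sim j'(z)L(0).\tag{19}$$

We now show that (19) alone yields an automorphism $U$ with $UL=L$ and $Uj=j'$. The OPE of $j$ with $j'$ is not needed.

We first factor out the pair $(L,j)$, in the manner of [12]. Its modes obey $\{j_{(k)},L_{(l)}\}=\delta_{k+l,-1}$. Every operator is killed by all but finitely many of the annihilation modes $L_{(k)},j_{(k)}$ with $k\ge0$. Let $\mathcal C_j$ be the subalgebra killed by all of them. Decompose an operator using the commuting projectors $L_{(-k-1)}j_{(k)}$ and $j_{(-k-1)}L_{(k)}$. This writes it uniquely as a finite sum of monomials in creation modes acting on elements of $\mathcal C_j$. The same argument applies to $j'$, so as operator algebras

$$\mathcal R_{10}=\mathcal F_j\otimes\mathcal C_j=\mathcal F_{j'}\otimes\mathcal C_{j'},\tag{20}$$

where $\mathcal F_j$ and $\mathcal F_{j'}$ are the Fock algebras of the two pairs.

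Let $\mathcal N$ be the subalgebra of operators that are regular with $L$, and let $\mathcal I=\sum_{k\ge0}L_{(-k-1)}\mathcal N$. Neither definition mentions $j$ or $j'$. By (20), $\mathcal N$ is the exterior algebra on $L,\partial L,\dots$ tensored with either $\mathcal C_j$ or $\mathcal C_{j'}$, and $\mathcal I$ is the ideal generated by $L$. Therefore

$$\mathcal C_j\ \cong\ \mathcal N/\mathcal I\ \cong\ \mathcal C_{j'}\tag{21}$$

as operator algebras. We define $U$ as the tensor product of (21) with the isomorphism $\mathcal F_j\to\mathcal F_{j'}$ that fixes $L$ and sends $j$ to $j'$.

On $A\in\mathcal C_j$ this map is given explicitly by

$$UA=\prod_{k\ge0}\big(1-L_{(-k-1)}\,j'_{(k)}\big)A .\tag{22}$$

Indeed, the right side lies in $\mathcal C_{j'}$ and equals $A$ modulo $\mathcal I$. Only finitely many factors act non-trivially on a given $A$.

Next we check that $UT=T$. The pair $(L,j)$ has stress tensor $T_j=L_{(-2)}j$. The operators $L,j,j'$ are primary of weights $0,1,1$, so $T-T_j\in\mathcal C_j$ and $T-T_{j'}\in\mathcal C_{j'}$. Their difference is $L_{(-2)}(j'-j)$, which lies in $\mathcal I$ because $j'-j\in\mathcal N$ by (19). Thus $U(T-T_j)=T-T_{j'}$. Since $UT_j=T_{j'}$, the claim follows.

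The map $\Phi=U\Phi_0$ therefore satisfies (12). It preserves ghost number and $U(5)$, because $U$ is built from the $U(5)$ singlets $L,j,j'$ of ghost numbers $-1,1,1$. These three operators carry no momentum and are single-valued around plane waves. The argument is therefore unchanged when plane waves are included. This proves A.

In particular, $\lambda^\alpha$ is regular with both $\zeta$ and $\lambda^\beta d_\beta$, so (22) gives the operator that replaces (9):

$$\Phi(\lambda^\alpha)=\prod_{k\ge0}\big(1-L_{(-k-1)}\,j'_{(k)}\big)\,\Phi_0(\lambda^\alpha).\tag{23}$$

It is BRST invariant, has regular OPE with itself and obeys (3) exactly. The $k=0$ factor is the correction used in eq. (22) of [3]. The essential difference from (9) is that only $\lambda^+$ is made of RNS fields, while the $\lambda_{ab}$ are the added bosons.

## Counting the Non-minimal Fields

Central charges cannot prove B, since they vanish on both sides. Nor can one compare the numbers of states of a given weight. The RNS lattice is indefinite, so weights are unbounded below and weight spaces are infinite dimensional. Indefinite lattice algebras can even contain free vertex algebras [13].

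Nevertheless, the usual comparison of growth rates survives in the following form, proved in the Appendix.

**Counting inequality.** *Let $\mathcal A$ be an operator algebra graded by non-negative weights. Suppose it contains $m_0$ bosonic and $m_1$ fermionic operators such that the ordered monomials in them and their derivatives, with no fermionic factor repeated, are linearly independent. If $\mathcal A$ has an exact map into the algebra of $r$ chiral bosons with an integral charge lattice of any signature, then*

$$r\ \ge\ m_0+\tfrac12m_1 .\tag{24}$$

*The map need not preserve any grading or symmetry.*

Take $\mathcal A=\mathcal P$, with the 32 fermions $\theta^\alpha,p_\alpha$ and the 32 bosons

$$\partial X^m,\qquad\lambda^+,\ \lambda_{ab},\qquad J,\ N^{ab}.\tag{25}$$

To check independence, count the factors of $\partial X,p,\partial t,w$ and their derivatives. Every contraction lowers this count, so the leading part of an ordered monomial is the ordinary supercommutative product of the leading parts of its factors. By (6), the leading parts of $J$ and $N^{ab}$ are $\partial t+\frac12\lambda_{ab}w^{ab}$ and $e^sw^{ab}$. These expressions can be solved for $w^{ab}$ and $\partial t$. The leading parts of our 64 operators and their derivatives therefore satisfy no relation other than supercommutativity. Hence

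$$r\ge32+16=48 .\tag{26}$$

RNS theory has 18 chiral bosons, namely $X^m,H_a,\sigma,\chi,\phi$. A fermionic first-order pair requires one more boson, and a bosonic pair embeds into two, as in (8). So $\mathcal R_n$ embeds into an algebra with $r=18+3n$, and (26) gives $n\ge10$. More generally, if $n_f$ fermionic and $n_b$ bosonic pairs of any spins and Lorentz representations are added, an exact map requires

$$n_f+2n_b\ge30 .\tag{27}$$

Now consider the subalgebra generated by $\partial X,\theta,p$. Annihilation modes reduce any non-zero element of it to a non-zero multiple of the identity, so every homomorphism is injective on it. Here (24) gives $r\ge10+16=26$, that is, $n\ge3$. This completes the proof of B. In particular, no modification of (9) can give a homomorphism without extra fields.

If a homomorphism is also defined on $1/\lambda^+$, as in [3], its injectivity on $\mathcal P$ is automatic. The algebra generated by $\mathcal P$ and $e^{-s}$ contains $\partial s,\partial t$ and $w^{ab}$. Annihilation and zero modes then reduce any non-zero element to some $e^{ks}$, which is invertible.

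Such a map cannot be Lorentz covariant for any $n$. Lorentz transformations of $1/\lambda^+$ produce the infinitely many independent operators $(\lambda_{12})^k/(\lambda^+)^{k+1}$, whereas every element of $\mathcal R_n$ lies in a finite-dimensional representation. The loss of $SO(10)$ covariance in A is thus unavoidable.

## Discussion. Small Algebras and the b Ghost

The isomorphism $\Phi$ carries out the program proposed in [3]. Define

$$\tilde\eta=\Phi^{-1}(\eta),\qquad\mathcal S=\ker\oint\tilde\eta\ \subset\ \widehat{\mathcal P}.\tag{28}$$

By (14), $-\chi=2\mu_t-\mu_s-\sum_a\mu^a$. Up to normalization, $\tilde\eta$ is therefore the image of $e^{2t-s}p_1p_2p_3p_4p_5$ under the automorphism $\Phi_0^{-1}U^{-1}\Phi_0$.

The space $\mathcal S$ is closed under operator products and under $Q_{ps}$. It contains a $b$ ghost, $\Phi^{-1}(b+v^i\partial\vartheta_i)$. By A and the decoupling of quartets,

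$$H(\mathcal S,Q_{ps})\cong H(\ker\eta_0,Q_{rns})\tag{29}$$

at every momentum, ghost number and picture, compatibly with products. There is no room for the spurious classes, such as $\log\lambda$, that were left as an open problem in [3].

The choice of $Q_{rns}$ rather than $Q_{rns}+\eta_0$ is forced. The latter has non-zero cohomology on finite sums of pictures [2]. By (7), no homomorphism defined on $\zeta$ can relate it to $Q_{ps}$. This explains why the transformation of [2] has to be singular.

The algebra $\mathcal S$ does not contain all of $\mathcal P$, and no other choice of map would remedy this.

**C.** *For no $n$ is there a homomorphism from $\mathcal P$ into $\ker\eta_0\subset\mathcal R_n$ that intertwines the BRST charges and preserves weight, ghost number and the momentum operator $P^m\propto\oint\partial X^m$.*

This sharpens the familiar remark that RNS supersymmetry closes only up to picture changing, since we allow arbitrary finite sums of pictures. We use the following standard facts [5,2]. Picture changing $Z$ is invertible on the cohomology of the small algebra. On that cohomology the supercharge of picture $k-\frac12$ acts as $Z^kq_\alpha$, where $q_\alpha=\oint e^{-\phi/2}\Sigma_\alpha$ commutes with $Z$ and $Z\{q_\alpha,q_\beta\}=\gamma^m_{\alpha\beta}P_m$.

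Suppose the homomorphism exists, and let $S_\alpha$ be the image of the pure spinor supersymmetry current. Then $QS_\alpha=\partial y_\alpha$, where $Q=\oint j'$ and $y_\alpha$ is small, closed and bosonic, with weight zero and ghost number one.

The class of $y_\alpha$ determines the action of $\oint S_\alpha$ on cohomology. To see this, suppose $y_\alpha=Qx_\alpha$. Then $S_\alpha-\partial x_\alpha$ is closed and has weight one, so it is exact.

The quartets drop out of cohomology, and NS classes of ghost number one are fermionic. The class of $y_\alpha$ is therefore in the Ramond sector. In picture $-\frac12$, the only small RNS operators of weight zero and ghost number one are $ce^{-\phi/2}\Sigma_\beta$. It follows that $\oint S_\alpha$ acts as $M_\alpha{}^\beta(Z)\,q_\beta$, with $M$ a matrix of Laurent polynomials.

Now apply the pure spinor supersymmetry algebra to massless states, whose momenta span all ten directions. This gives

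$$M\gamma^mM^{T}=Z\gamma^m .\tag{30}$$

So $M$ is invertible and commutes with every $\gamma^m(\gamma^n)^{-1}$. By Schur's lemma it is a scalar $f(Z)$, and (30) becomes $f^2=Z$. No Laurent polynomial satisfies this, which proves C.

One might instead look for a small algebra in the non-minimal formalism. There one excludes operators that diverge too quickly as $\lambda\to0$ [14], a condition that is not preserved by products. The following statement shows that no better condition exists.

**D.** *Let $\mathcal B$ be an operator algebra with non-negative conformal weights and a BRST charge $Q$. Suppose it contains $\partial X,\theta,\lambda$ with their usual OPEs, primary with their usual weights, and*

$$Q\theta^\alpha=\lambda^\alpha,\qquad Q\,\partial X^m=\tfrac12\partial(\lambda\gamma^m\theta).\tag{31}$$

*If $T=Qb$ for some $b\in\mathcal B$, then the identity is $Q$-exact in $\mathcal B$, so all cohomology vanishes.*

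We may take $b$ to have weight two. Put $a=(\partial X^1)_{(1)}$ and $K=\lambda\gamma^1\theta$. Then $aT=\partial X^1$ and $a^2T=-1$. By (31), $[Q,a]=-\frac12K_{(0)}$, which commutes with $a$. Applying $a^2$ to $T=Qb$ gives

$$1=-Q(a^2b)-K_{(0)}\,y,\qquad y=ab .\tag{32}$$

Since $y$ has weight one, $\lambda_{(k)}y$ and $\theta_{(k)}y$ have negative weight for $k\ge1$ and vanish. Hence

$$K_{(0)}y=\gamma^1_{\alpha\beta}\big(\lambda^\alpha\,\theta^\beta_{(0)}y+\theta^\beta\,\lambda^\alpha_{(0)}y\big).\tag{33}$$

Equation (32) thus has the form $1=QO+\lambda^\alpha Y_\alpha+\theta^\alpha W_\alpha$, with $O,Y,W$ of weight zero. Weight-zero operators have regular mutual OPEs, again by non-negativity, so they form an associative supercommutative algebra. In that algebra,

$$Q(O+\theta^\alpha Y_\alpha)=1-\nu,\qquad\nu=\theta^\alpha(W_\alpha+QY_\alpha).\tag{34}$$

The operator $\nu$ is closed, and $\nu^{17}=0$ because there are only sixteen $\theta$'s. Therefore

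$$1=Q\big[(O+\theta^\alpha Y_\alpha)(1+\nu+\dots+\nu^{16})\big],\tag{35}$$

which proves D. The proof uses no particular formula for $b$, and it allows any additional fields of non-negative weight.

Two questions are not settled here. We have not identified the covariant vertex operators, such as $\lambda^\alpha A_\alpha(X,\theta)$, with specific representatives in $\mathcal S$; (29) concerns $\mathcal S$ and not $\mathcal P$. We have also not excluded a Lorentz covariant exact map defined on $\mathcal P$ alone when $n\ge10$.

## Appendix

Here we prove (24). Identify $\mathcal A$ with its image. Elements of the target algebra are finite sums of operators $Pe^\mu$, where $\mu$ is in the charge lattice and $P$ is a polynomial in the oscillators $\partial^k\varphi^i$, with $k\ge1$ and $i=1,\dots,r$. The oscillator $\partial^k\varphi^i$ has level $k$. We use the auxiliary weight

$$\Delta(Pe^\mu)=\tfrac12\mu^2+\text{level}(P).\tag{36}$$

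Order the lattice, of rank $\rho$, lexicographically. The *top charge* of an operator is the largest $\mu$ occurring in it.

A *word* is an expression $B_{1(n_1)}\cdots B_{\ell(n_\ell)}1$. Its *length* is $\ell$ and its *order* is $\sum_i(-n_i-1)$. For both $\Delta$ and the weight of $\mathcal A$, the weight of a word in homogeneous letters is its order plus the weights of the letters.

The main step is to show that **the top charge $\mu$ of any non-zero $B\in\mathcal A$ obeys $\mu^2\ge0$.**

For non-zero $P$ and $P'$, Wick's theorem gives

$$(Pe^\mu)(z)\,(P'e^{\mu'})(0)=\pm z^{\mu\cdot\mu'}E(z)F(z)\,e^{\mu+\mu'}.\tag{37}$$

Here $E(z)=1+O(z)$ comes from expanding the exponential. The Laurent series $F(z)$ is $P(z)P'(0)$ plus contraction terms, and the latter have degree less than $\deg P+\deg P'$ in the oscillators. The highest-degree part of the $z^0$ coefficient of $F$ is thus the product of the highest-degree parts of $P$ and $P'$, which is non-zero. So (37) has a non-zero coefficient at some power $z^k$ with $k\le\mu\cdot\mu'$.

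Let $Pe^\mu$ be the top-charge component of $B$. Applying the last observation repeatedly, we obtain for each $\ell$ a non-zero word of length $\ell$ in $Pe^\mu$ whose order is at most

$$\mu^2+2\mu^2+\dots+(\ell-1)\mu^2=\tfrac12\ell(\ell-1)\mu^2 .\tag{38}$$

This is the charge-$\ell\mu$ component of the same word in $B$, so the word in $B$ is non-zero too. Let $h$ be the largest weight occurring in $B$, in the grading of $\mathcal A$. All weights occurring in the word are at most $\ell h+\frac12\ell(\ell-1)\mu^2$. If $\mu^2<0$, this is negative for large $\ell$, which contradicts the hypothesis on $\mathcal A$. Hence $\mu^2\ge0$.

Now choose $C>0$ that bounds $\Delta$, and the absolute values of the lattice coordinates, for every component of the $m_0+m_1$ given operators. Fix an integer $\kappa\ge1$. Let $W_N$ be spanned by the ordered monomials with $N$ derivatives in total and at least $\kappa$ derivatives on each factor.

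These monomials are multiples of words of order $N$ and length at most $N/\kappa$. Every component of an element of $W_N$ therefore has $\Delta\le N'=(1+C/\kappa)N$, and at most $(2CN+1)^\rho$ charges occur.

Filter $W_N$ by top charge. Each quotient injects into the space of operators $Pe^\mu$ with the corresponding $\mu$. If the quotient is non-zero then $\mu^2\ge0$, so (36) bounds the level of $P$ by $N'$. For every $\tau>0$, the number of oscillator monomials of level at most $N'$ is bounded by

$$e^{\tau N'}\prod_{k\ge1}(1-e^{-k\tau})^{-r}\le\exp\Big(\tau N'+\frac{\pi^2r}{6\tau}\Big).\tag{39}$$

Minimizing over $\tau$ and putting $r'=(1+C/\kappa)\,r$, we get

$$\dim W_N\le(2CN+1)^\rho\exp\Big(2\pi\sqrt{r'N/6}\Big).\tag{40}$$

Consequently $\log\sum_Ne^{-\tau N}\dim W_N\le(r'+o(1))\,\pi^2/6\tau$ as $\tau\to0$.

On the other hand, linear independence of the monomials gives

$$\sum_Ne^{-\tau N}\dim W_N=\prod_{k\ge\kappa}\frac{(1+e^{-k\tau})^{m_1}}{(1-e^{-k\tau})^{m_0}}=\exp\Big[\big(m_0+\tfrac12m_1+o(1)\big)\frac{\pi^2}{6\tau}\Big].\tag{41}$$

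Thus $m_0+\frac12m_1\le(1+C/\kappa)\,r$ for every $\kappa$. Letting $\kappa\to\infty$ proves (24).
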